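\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}

\title{A scaling analysis of cat and mouse Markov chains\\
for all recurrent random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cat and mouse Markov chain, the mouse jumps only when the cat is at
its location. For every recurrent random walk on $\Z^d$, with no assumption
on moments or symmetry, it is proved that the number of jumps of the mouse
is almost surely equivalent to an explicit multiple of the local time of the
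cat at the origin. For a general recurrent Markov chain, a necessary and
sufficient condition for the corresponding weak law is obtained. The scaling
limits of Litvak and Robert are then extended to all recurrent walks with a
nondeterministic scaling limit, and to hierarchical chains of any length.
The tail of the regeneration time of the hierarchical chain, left open by
Foss, Prasolov and Shneer, is determined. For the reflected random walk, a
conjecture of Litvak and Robert on the maximum of the mouse is disproved and
the limiting law of its location is identified.
\end{abstract}

\section{Introduction}

The on-line algorithm of Abiteboul et al.\ \cite{APC} ranks web pages by
passing ``cash'' from node to node. When the nodes are updated along the
path of a random walker, the cash is described by a Markov chain with two
components, whose scaling properties were investigated by Litvak and Robert
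\cite{LR}. Their limit theorems concern nearest neighbor walks and are
proved separately for each of them. The present paper derives such theorems
from one law of large numbers, which holds for every recurrent random walk.

\subsection*{Cat and mouse Markov chain}
The cat $(C_n)$ is a Markov chain with transition matrix $P$. The mouse
$(M_n)$ keeps its position as long as $M_n\neq C_n$. When $M_n=C_n$ it makes
one jump according to $P$, independently of the cat. For the simple random
walk on $\Z$, Theorem 2 of \cite{LR} states that
\begin{equation}\label{LRthm}
\bigl(M_{\lfloor nt\rfloor}/n^{1/4}\bigr)\Longrightarrow \bigl(B(\ell(t))\bigr),
\end{equation}
where $B$ is a Brownian motion and $\ell$ is the local time at $0$ of an
independent one. Theorem 3 of \cite{LR} treats the simple random walk on
$\Z^2$.

The closest later work is that of Foss, Prasolov and Shneer \cite{FPS}. They
extend \eqref{LRthm} to two situations on $\Z$. In the first, the cat is a
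simple random walk and the jumps of the mouse are integrable and attracted
to a stable law. In the second, both jump laws have finite variance. They
also introduce hierarchical chains of $J$ simple random walks, each one
acting as the cat of the next. For these they obtain a functional limit of
the last component when $J=3$, and convergence at a fixed time for general
$J$. They leave open the asymptotics of the time between two instants when
all the components coincide.

\subsection*{Outline of the paper}
Let $N_n$ be the number of meetings before time $n$, and $L_n$ the number of
visits of the cat to a fixed site. Both \cite{LR} and \cite{FPS} analyze the
durations between meetings, which have heavy tails. Here time is measured by
$(L_n)$. On this scale the durations have all their moments, and their means
are given by a Green function. Section \ref{secCM} develops this for a
general recurrent chain. It is applied as follows.
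\begin{enumerate}
\item[(1)] \textit{Recurrent random walks.} The main result, Theorem
\ref{thMain} of Section \ref{secRW}, is that for \emph{every} irreducible
recurrent random walk on $\Z^d$,
\[
\lim_{n\to+\infty}N_n/L_n=1/\kappa\quad\text{almost surely},
\]
with an explicit $\kappa\in(0,2)$. The sequence of sites occupied by the
mouse is independent of the cat. Hence the mouse is a copy of the walk run
with a clock that is asymptotically independent of it.
\item[(2)] \textit{Scaling limits.} Section \ref{secH} gives the joint
functional limit of all the components of a hierarchical chain of any length
$J\ge2$, with jumps attracted to stable laws of indices in $(1,2]$. Planar
walks and walks of Cauchy type are treated on a faster time scale. For
simple random walks on $\Z$, the regeneration time is shown to have a tail
of index $2^{1-J}$, with an explicit constant.
\item[(3)] \textit{Reflected random walk.} It is conjectured in \cite{LR}
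that on the time scale $t\to\rho^{-n}t$ the maximum of the mouse is
asymptotic to $n/2$. Section \ref{secMM1} shows that it is asymptotic to
$n$, with explicit fluctuations, and that $M_n/\log n$ is asymptotically
uniform.
\end{enumerate}
The mouse may also have a jump law different from that of the cat. The law
of large numbers is then proved in probability, under condition (H) below.
No scaling limit is claimed when the jumps of the mouse are too heavy for
(H) to hold.

Throughout, $c$ is a positive constant whose value may change, and
$\Longrightarrow$ denotes convergence in distribution. The standard theorems
on regular variation are taken from \cite{BGT}.

\section{The cat and mouse Markov chain}\label{secCM}

Let $(C_n)$ be an irreducible recurrent Markov chain on a countable set,
with $C_0=o$. Let $Y=(Y_k)$ be any sequence of sites independent of $(C_n)$,
with $Y_0=o$. Define $\tau_0=0$,
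\[
\tau_k=\inf\{n>\tau_{k-1}: C_n=Y_k\},\qquad
N_n=\#\{k\ge0:\tau_k<n\},\qquad M_n=Y_{N_n}.
\]
If $Y$ has the same law as $(C_n)$, then $(C_n,M_n)$ is the cat and mouse
Markov chain. This representation is also used in \cite{LR,FPS}. Put
\[
L_n=\sum_{i<n}\ind{C_i=o},\qquad G(n)=\E(L_n),\qquad
H_y=\inf\{n>0:C_n=y\}.
\]
The function $G$ is subadditive and tends to infinity. For $n\geq1$,
\begin{equation}\label{sand}
L_{\tau_{N_n-1}}\le L_n\le L_{\tau_{N_n}}.
\end{equation}
Finally, let $g(x,y)=\E_x(L_{H_y})$, $r(y)=g(o,y)$ and
\[
m_K=\sum_{k=1}^K g(Y_{k-1},Y_k),\qquad r_K=\max_{1\le k\le K}r(Y_k).
\]

\begin{theorem}[Meetings and local time]\label{thGen}
Given $Y$, the variables $V_k=L_{\tau_k}-L_{\tau_{k-1}}$ are independent,
and
\begin{equation}\label{mom}
\E(V_k\mid Y)=g(Y_{k-1},Y_k),\qquad
\E(V_k^2\mid Y)\le 2r(Y_k)\,g(Y_{k-1},Y_k).
\end{equation}
The ratio $L_{\tau_K}/m_K$ converges to $1$ in probability if and only if
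$r_K/m_K$ converges to $0$ in probability.
\end{theorem}

\begin{proof}
The independence and the formula for the mean follow from the strong Markov
property. Under $\PP_o$, the variable $L_{H_y}$ is geometric on
$\{1,2,\dots\}$ with mean $r(y)$. Under $\PP_x$, it has this law with
probability $g(x,y)/r(y)$ and is $0$ otherwise. Its second moment is
therefore $g(x,y)(2r(y)-1)$, which proves \eqref{mom}. Consequently
$\var(L_{\tau_K}\mid Y)\le 2r_Km_K$, and Chebyshev's inequality shows that
the condition is sufficient.

Conversely, suppose that $\PP(r_K\ge\eps m_K)\ge\eps$ for infinitely many
$K$. Since $\tau_K\ge K$, one has $m_K\ge G(K)$. Thus $r_K\geq2$ on this
event when $K$ is large. Choose $1\le k\le K$ with $r(Y_k)=r_K$. As
$\tau_K\ge H_{Y_k}$, the variable $L_{\tau_K}$ dominates, given $Y$, a
geometric variable with mean $r_K$. On the above event,
\[
\PP(L_{\tau_K}>2m_K\mid Y)\ge(1-1/r_K)^{2m_K}\ge 4^{-2/\eps}.
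\]
Hence $L_{\tau_K}/m_K$ does not converge to $1$ in probability.
\end{proof}

The condition can fail, even when $Y$ has the law of the cat. Take the chain
on $\N$ with $p(0,i)=c/i^2$ and $p(i,0)=1$ for $i\geq 1$. Then $m_{2K}$ and
$r_{2K}$ are the sum and the maximum of $K$ i.i.d.\ variables with a tail of
index $1/2$, and both are of the order of $K^2$.

The following standard estimate will be used to return to the original time
scale.

\begin{lemma}\label{lemTight}
For $n\ge1$ and $A,\eps>0$,
\[
\PP(L_n\ge AG(n))\le 1/A\quad\text{and}\quad\PP(L_n\le\eps G(n))\le2\eps.
\]
\end{lemma}

\begin{proof}
The first bound is Markov's inequality. Let $(D_i)$ be the lengths of the
excursions of the cat from $o$, so that
$L_n=\min\{k:D_1+\dots+D_k\ge n\}$. Wald's identity gives
\[
G(n)\,\E(D_1\wedge n)=\E\Bigl(\sum_{i\le L_n}D_i\wedge n\Bigr)\le 2n.
\]
Therefore $\PP(L_n\le k)\le k\,\E(D_1\wedge n)/n\le 2k/G(n)$.
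\end{proof}

\section{Recurrent random walks in $\Z$ and $\Z^2$}\label{secRW}

From now on $o=0$. In this section $(C_n)$ is an irreducible recurrent
random walk on $\Z^d$, so that $d\le2$. Its jump $\xi$ has characteristic
function $\phi$. The sequence $(Y_k)$ is a random walk with jumps $(\eta_k)$
distributed as $\eta$. The model of \cite{LR} is the case where $\eta$ and
$\xi$ have the same law. The symbol $\int$ stands for the average over
$\theta\in[-\pi,\pi]^d$.

\subsection*{The potential kernel}
The following facts hold for every such walk; see Spitzer \cite{Spitzer},
Section 7 and Chapters III and VII.
\begin{itemize}
\item[--] The series $a(x)=\sum_{n\ge0}[\PP(C_n=0)-\PP(C_n=-x)]$ converges,
and $a(x)\ge0$.
\item[--] Starting from $x\ne0$, the mean number of visits to $z$ before
$H_0$ is $a(x)+a(-z)-a(x-z)$. In particular $a$ is subadditive.
\item[--] $a(x)/|x|\to\sigma^{-2}$ as $|x|\to\infty$. Here
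$\sigma^2=\E(\xi^2)\le+\infty$ if $d=1$, and one sets $\sigma^2=+\infty$ if
$d=2$.
\item[--] $1-\operatorname{Re}\phi(\theta)\ge c|\theta|^2$ on
$[-\pi,\pi]^d$, and $\PP(C_n=0)\le cn^{-d/2}$.
\end{itemize}
The function $R(x)=a(x)+a(-x)$ is symmetric and subadditive, so
$R(x)\le c|x|$. An excursion from a site visits any given site once on
average. Together with the second fact, this gives
\[
g(x,y)=a(x-y)+\ind{x=y}+a(y)-a(x),\qquad r(y)=R(y)+\ind{y=0}.
\]
The terms $a(y)-a(x)$ telescope along the path of the mouse:
\begin{equation}\label{tele}
m_K=\sum_{k=1}^K\bigl[a(-\eta_k)+\ind{\eta_k=0}\bigr]+a(Y_K),\qquad
0\le a(Y_K)\le r_K.
\end{equation}
Accordingly, define
\[
\kappa=\E(a(-\eta))+\PP(\eta=0),\qquad
\delta_K=\max_{k\le K}\E(R(Y_k)).
\]
If $(Y_k)$ is irreducible then $\kappa>0$. Indeed, if $a(-\eta)=0$ almost
surely, subadditivity forces $a\equiv0$, whereas $R(y)=r(y)\ge1$ for
$y\ne0$.

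\begin{lemma}\label{lemMax}
The inequality $\E(r_K)\le1+4\delta_K$ holds.
\end{lemma}

\begin{proof}
This is Ottaviani's argument. Fix $u\geq0$ and let $k$ be the first index
with $R(Y_k)>u+2\delta_K$. If $k\le K$ then, with conditional probability at
least $1/2$, one has $R(Y_K-Y_k)\le2\delta_K$, and thus $R(Y_K)>u$. Hence
\[
\PP\Bigl(\max_{k\le K}R(Y_k)>u+2\delta_K\Bigr)\le2\,\PP(R(Y_K)>u).
\]
It remains to integrate in $u$.
\end{proof}

\begin{lemma}\label{lemFour}
If $\eta$ has the law of $\xi$, then $\delta_K\le c\sqrt K$ and
\begin{equation}\label{kappa}
\kappa=1+\PP(\xi=0)-2\int\frac{(\operatorname{Im}\phi)^2}{|1-\phi|^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<s<1$, put $G_s(x)=\sum_n s^n\PP(C_n=x)$ and
\begin{equation}\label{as}
a_s(x)=G_s(0)-G_s(-x)=\int\frac{1-e^{i\theta\cdot x}}{1-s\phi(\theta)}.
\end{equation}
By Abel's theorem, $a_s(x)\to a(x)$ as $s\uparrow1$. For $x\ne0$, one has
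$f:=\E_x(s^{H_0})=G_s(-x)/G_s(0)\le1$. Starting from $x$, the discounted
mean number of visits to $x$ before $H_0$ is
\[
G_s(0)-fG_s(x)\ge(1-f)G_s(0)=a_s(x).
\]
Without discounting, this mean is $R(x)$. Hence
\begin{equation}\label{dom}
0\le a_s(x)\le R(x).
\end{equation}
Next, $|1-s\phi|^2-s|1-\phi|^2=(1-s)(1-s|\phi|^2)\ge0$, so that
\begin{equation}\label{sphi}
|1-s\phi|\ge\sqrt s\,|1-\phi|.
\end{equation}
Take the expectation of \eqref{as} at $x=\pm Y_k$. By \eqref{sphi} and
Fatou's lemma,
\[
\E(a(\pm Y_k))\le\int\frac{|1-\phi^k|}{|1-\phi|}
\le\int\min\Bigl(k,\frac{c}{|\theta|^2}\Bigr)\le c\sqrt k .
\]
In particular $R(\xi)$ is integrable. Dominated convergence, justified by
\eqref{dom} and \eqref{sphi}, then gives
$\E(a(-\xi))=\int(1-\bar\phi)/(1-\phi)$. Taking the real part yields
\eqref{kappa}.
\end{proof}

\subsection*{The number of meetings}

\begin{theorem}[Strong law for the number of meetings]\label{thMain}
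For the cat and mouse Markov chain associated to any irreducible recurrent
random walk on $\Z^d$,
\[
\lim_{n\to+\infty}\frac{N_n}{L_n}=\frac1\kappa\quad\text{almost surely},
\]
where $\kappa$ is given by \eqref{kappa}. One has
$0<\kappa\le1+\PP(\xi=0)$, and the upper bound is attained if and only if
$\xi$ is symmetric.
\end{theorem}

Thus $\kappa=1$ for every symmetric walk without loops. For the walk that
jumps by $+2$ with probability $1/3$ and by $-1$ otherwise, $\kappa=3/4$.
The upper bound on $\kappa$ is a lattice counterpart of the inequality of
Tetali \cite{Tetali} for finite chains, which is discussed in \cite{LR}.

\begin{proof}[Proof of Theorem \ref{thMain}]
By Lemmas \ref{lemMax} and \ref{lemFour}, the series $\sum_j2^{-j}r_{2^j}$
has a finite mean, so it converges almost surely. In particular $r_K/K\to0$.
Relation \eqref{tele} and the strong law of large numbers then give
$m_K/K\to\kappa$ almost surely. By \eqref{mom},
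\[
\sum_{k\ge2}\frac{\var(V_k\mid Y)}{k^2}
\le\sum_{j\ge1}\frac{2\,r_{2^j}\,m_{2^j}}{4^{j-1}}<+\infty
\quad\text{almost surely}.
\]
Kolmogorov's strong law for independent variables, applied conditionally on
$Y$, shows that $(L_{\tau_K}-m_K)/K\to0$. Hence $L_{\tau_K}/K\to\kappa$, and
the convergence follows from \eqref{sand}. The positivity of $\kappa$ was
proved above, and the upper bound is read from \eqref{kappa}.
\end{proof}

The initial state plays no role in this theorem. From its first meeting on,
the chain is a translate of the one started at $(0,0)$, and the local times
of the cat at two given sites are almost surely equivalent.

\subsection*{Different jump laws}
The pair $(\xi,\eta)$ is said to satisfy condition (H) if
\begin{equation}\tag{H}
\E(R(\eta))<+\infty,\qquad \kappa>0,\qquad\text{and}\quad
\E(\eta)=0\ \text{ when }\sigma^2<+\infty .
\end{equation}
By Lemma \ref{lemFour}, it holds whenever $\xi$ and $\eta$ have the same
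law. Since $R(x)\le c|x|$, it also holds for any two centered irreducible
walks on $\Z$.

\begin{prop}\label{propWeak}
Under condition {\rm(H)}, $\max_{i\le n}|\kappa N_i-L_i|/G(n)$ converges to
$0$ in probability.
\end{prop}

\begin{proof}
Let $(Y'_k)$ be the walk with jumps $\eta_k\ind{|\eta_k|\le A}$. Since
$R(x)=2\sigma^{-2}|x|+o(|x|)$, the law of large numbers applied to $(Y'_k)$
and the subadditivity of $R$ give
\[
\limsup_{K\to+\infty}\frac{\E(R(Y_K))}{K}\le
2\sigma^{-2}\bigl|\E(\eta;|\eta|\le A)\bigr|+\E(R(\eta);|\eta|>A).
\]
By (H), the right-hand side tends to $0$ as $A\to+\infty$. Thus
$\delta_K=o(K)$. By Lemma \ref{lemMax} and \eqref{tele}, $r_K/K\to0$ and
$m_K/K\to\kappa$ in probability. Theorem \ref{thGen} now gives
$L_{\tau_K}/K\to\kappa$ in probability.

Let $K_n=\lceil AG(n)\rceil$. Because $L_{\tau_K}$ is monotone in $K$, the
quantity $\max_{K\le K_n}|L_{\tau_K}-\kappa K|/G(n)$ tends to $0$ in
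probability. Moreover, by Lemma \ref{lemTight},
\[
\PP(N_n>K_n)\le\PP(L_{\tau_{K_n}}\le L_n)\le 2/(\kappa A)+o(1).
\]
One concludes with \eqref{sand}, letting $A\to+\infty$.
\end{proof}

\begin{Remark}
Suppose that $\sigma^2<+\infty$ and that $\eta$ has a finite nonzero mean.
Then $r_K$ and $m_K$ both grow linearly, so the criterion of Theorem
\ref{thGen} fails. The marginal limit of the mouse is still easily found.
The sequence $(\tau_k)$ is a renewal process and, by \eqref{dom},
\[
1-\E(s^{\tau_1})=\frac{\E(a_s(-\eta))+\PP(\eta=0)}{G_s(0)}
\sim\kappa\sigma\sqrt{2(1-s)}\qquad(s\uparrow1).
\]
So $(\tau_{\lfloor u\sqrt n\rfloor}/n)$ converges to the inverse of
$\ell/(\kappa\sigma)$, where $\ell$ is the Brownian local time at $0$. Hence
$(M_{\lfloor nt\rfloor}/\sqrt n)\Longrightarrow
(\E(\eta)\ell(t)/(\kappa\sigma))$. This limit is obtained in \cite{FPS} in
the two situations recalled in the Introduction.
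\end{Remark}

\section{Scaling limits and hierarchical chains}\label{secH}

Let $J\ge2$, and let $S^1,\dots,S^J$ be independent random walks on $\Z^d$
started at $0$, with jumps $\xi^1,\dots,\xi^J$. The hierarchical chain of
\cite{FPS} can be defined by
\[
X^j_n=S^j_{N^j_n},\qquad N^1_n=n,\qquad
N^{j+1}_n=\#\{i<n:X^j_i=X^{j+1}_i\}.
\]
For $J=2$ it is the cat and mouse chain. The following is assumed in this
section.
\begin{itemize}
\item[--] For $j<J$, the walk $S^j$ is irreducible and recurrent, and
$(\xi^j,\xi^{j+1})$ satisfies (H), with constant $\kappa_j$.
\item[--] For $j\ge3$, $\PP(\xi^j=0)=0$.
\end{itemize}
These assumptions hold for $J$ copies of any irreducible recurrent walk
without loops.

A walk $S$ is said to have the scaling limit $(Z,b)$ if $b$ is regularly
varying and $(S_{\lfloor xt\rfloor}/b(x))$ converges to a L\'evy process $Z$
as $x\to+\infty$, for the Skorohod topology $J_1$. By Skorohod's theorem,
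this is so as soon as $S_n/b(n)$ converges in distribution to a nonzero
limit.

\subsection*{Decomposition into pairs}
Consider the chain of Section \ref{secCM} built with $S^j$ as the cat and
$S^{j+1}$ as the sequence $Y$. Write $\tau^j_k$, $\Phi_j(n)$, $L^j_n$ and
$G_j(n)$ for its quantities $\tau_k$, $N_n$, $L_n$ and $G(n)$. Let
$s^j_i=\min\{n:N^j_n=i\}$.

\begin{lemma}\label{lemComp}
The successive meeting times of $X^j$ and $X^{j+1}$ are
$t^j_k=s^j_{\tau^j_k}$, $k\geq0$. Consequently, for $n\ge1$,
\begin{equation}\label{comp}
N^{j+1}_n=\Phi_j(N^j_{n-1}+1).
\end{equation}
\end{lemma}

\begin{proof}
For $j=1$ this is the definition. Let $j\ge2$. By induction on $j$, the
sequence $N^j$ tends to infinity, by steps of $0$ or $1$. Assume that the
formula for $t^j_k$ holds, as it does for $k=0$. From time $t^j_k+1$ until
the next meeting, $X^{j+1}$ is at $S^{j+1}_{k+1}$. This site differs from
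$S^{j+1}_k=S^j_{\tau^j_k}$, so no further meeting occurs while
$N^j=\tau^j_k$. The next meeting therefore takes place when $N^j$ first
reaches an index $i>\tau^j_k$ with $S^j_i=S^{j+1}_{k+1}$, that is, the index
$\tau^j_{k+1}$. Relation \eqref{comp} follows, because $s^j_i<n$ if and only
if $i\le N^j_{n-1}$.
\end{proof}

\subsection{One-dimensional random walks}

The next lemma is classical; see Borodin \cite{Bor81,Bor84}. A short proof
is included to cover the exact form needed here.

\begin{lemma}\label{lemLoc}
Let $(C_n)$ be an irreducible walk on $\Z$ with scaling limit $(Z,b)$, where
$Z$ is stable of index $\alpha\in(1,2]$. Let $\ell$ be the occupation
density of $Z$ at $0$. Then $G(n)\le cn/b(n)$ and
\[
\bigl(C_{\lfloor nt\rfloor}/b(n),\ b(n)L_{\lfloor nt\rfloor}/n\bigr)
\Longrightarrow (Z(t),\ell(t)),
\]
with locally uniform convergence in the second coordinate.
\end{lemma}

\begin{proof}
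The function $\psi=1-\operatorname{Re}\phi$ is regularly varying at $0$ with
index $\alpha$, and $n\psi(1/b(n))$ has a positive finite limit. Put
$w_n=n/b(n)$. By \eqref{as}, \eqref{sphi} and Karamata's theorem,
\[
G(n)\le cG_{1-1/n}(0)\le c\int\frac1{n^{-1}+\psi}\le cw_n,\qquad
R(x)\le c\int\frac{1\wedge\theta^2x^2}{\psi}\le\frac{c}{|x|\psi(1/|x|)}.
\]
Hence, for $\eps>0$ and $n$ large, $R(x)\le c\eps^{\alpha-1}w_n$ for all
$|x|\le\eps b(n)$.

Let $U(x,k)$ be the number of visits to $x$ during the first $k$ excursions
from $0$. As in \eqref{mom}, each excursion contributes a variable with mean
$1$ and variance at most $2R(x)$. By Doob's inequality, for
$|x|\le\eps b(n)$,
\[
\E\Bigl(\max_{k\le Aw_n}|U(x,k)-k|\Bigr)\le c\sqrt A\,\eps^{(\alpha-1)/2}w_n.
\]
The number of visits to $x$ before time $i\geq1$ lies between $U(x,L_i-1)$
and $U(x,L_i)$. Moreover $L_{\lfloor nT\rfloor}/w_n$ is tight for each $T$.
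Average over $x$ with the weights $f(x/(\eps b(n)))/(\eps b(n))$, where
$f(u)=(1-|u|)^+$. One gets that
\[
\sup_{t\le T}\Bigl|\frac{L_{\lfloor nt\rfloor}}{w_n}-
\frac1\eps\int_0^tf\Bigl(\frac{C_{\lfloor nu\rfloor}}{\eps b(n)}\Bigr)du\Bigr|
\]
tends to $0$ in probability when $n\to+\infty$ and then $\eps\to0$. For
fixed $\eps$, the integral term converges, jointly with the rescaled walk,
to $\eps^{-1}\int_0^tf(Z(u)/\eps)\,du$. As $\eps\to0$, this tends locally
uniformly to $\ell(t)$, since the local times of $Z$ are jointly continuous
\cite{Boylan}.
\end{proof}

\begin{theorem}[Scaling of all the components]\label{thScal}
Let $d=1$. Suppose that each $S^j$ has a scaling limit $(Z_j,b_j)$, and that
for $j<J$ the process $Z_j$ is stable of index $\alpha_j\in(1,2]$, with
occupation density $\ell_j$ at $0$. Take the $Z_j$ independent, and define
\[
n_1=n,\quad n_{j+1}=\frac{n_j}{b_j(n_j)},\qquad
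\Theta_1(t)=t,\quad\Theta_{j+1}(t)=\frac{\ell_j(\Theta_j(t))}{\kappa_j}.
\]
Then, for the product of the $J_1$ topologies,
\[
\Bigl(\frac{X^j_{\lfloor nt\rfloor}}{b_j(n_j)},\
\frac{N^j_{\lfloor nt\rfloor}}{n_j}\Bigr)_{1\le j\le J}
\Longrightarrow\bigl(Z_j(\Theta_j(t)),\ \Theta_j(t)\bigr)_{1\le j\le J}.
\]
\end{theorem}

For $J=2$ and equal jump laws, the mouse is of the order of $b(n/b(n))$,
which is regularly varying with index $(\alpha-1)/\alpha^2$. The theorem
also shows that the local time in \eqref{LRthm} is that of the limit of the
cat itself. For simple random walks, the processes
$X^j_{\lfloor nt\rfloor}/n^{2^{-j}}$ converge jointly to
$B_j(\ell_{j-1}\circ\dots\circ\ell_1(t))$, where the $B_j$ are independent
Brownian motions.

\begin{proof}[Proof of Theorem \ref{thScal}]
By Lemma \ref{lemLoc}, Proposition \ref{propWeak} and the independence of
the walks, the processes
\[
x^j_n(u)=S^j_{\lfloor n_ju\rfloor}/b_j(n_j)\quad(j\le J),\qquad
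\Phi_j(\lfloor n_ju\rfloor)/n_{j+1}\quad(j<J)
\]
converge jointly to $Z_j$ and $\ell_j/\kappa_j$. By Skorohod's
representation theorem, this convergence may be assumed almost sure.
Relation \eqref{comp} and an induction on $j$ show that
$\lambda^j_n(t)=N^j_{\lfloor nt\rfloor}/n_j$ converges locally uniformly to
the continuous function $\Theta_j$.

It remains to pass to the limit in
$X^j_{\lfloor nt\rfloor}/b_j(n_j)=x^j_n(\lambda^j_n(t))$. The values taken
by $\Theta_j$ on its intervals of constancy form a countable set, which is
independent of $Z_j$. Almost surely, none of them is a jump time of $Z_j$.
Thus, whenever $Z_j$ jumps at $u=\Theta_j(t)$, the process
$Z_j\circ\Theta_j$ has left limit $Z_j(u-)$ and value $Z_j(u)$ at $t$.

By Proposition 3.6.5 of Ethier and Kurtz \cite{EK}, $J_1$ convergence
$x_n\to x$ is equivalent to the following property. Along any $t_n\to t$,
the only limit points of $x_n(t_n)$ are $x(t-)$ and $x(t)$; if the limit is
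$x(t)$, the same holds along later times tending to $t$; if it is $x(t-)$,
the same holds along earlier times tending to $t$. Since $\lambda^j_n$ is
nondecreasing, this property passes from $x^j_n\to Z_j$ to
$x^j_n\circ\lambda^j_n\to Z_j\circ\Theta_j$.
\end{proof}

\subsection*{Regeneration times}
The next result answers the question of \cite{FPS}. For $J=3$ it gives back
the constant $2^{7/4}/\Gamma(3/4)$ found there.

\begin{theorem}[Tail of the regeneration time]\label{thReg}
Let $S^1,\dots,S^J$ be simple random walks on $\Z$, and let
$T=\inf\{n>0:X^1_n=\dots=X^J_n\}$. With $\beta=2^{1-J}$ and
$\gamma=2^{(J-1)(J-2)/2}$,
\[
\PP(T>n)\sim\frac{2^{1-\beta}\gamma}{\Gamma(1-\beta)}\,n^{-\beta}
\qquad(n\to+\infty).
\]
\end{theorem}

\begin{proof}
Let $E_j(i)$ be the event that $X^1=\dots=X^j$ at time $s^j_i$. It is first
shown that
\begin{equation}\label{tog}
\PP(E_j(i)\mid S^j)=2^{-j(j-1)/2}\qquad\text{for }i\ge j-1.
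\end{equation}
This is trivial for $j=1$. Let $j\ge2$ and $i\geq j-1$. The $i$th jump of
$X^j$ is made at time $t=t^{j-1}_{i-1}$, when $X^j_t=X^{j-1}_t$, and
$s^j_i=t+1$. On $E_j(i)$, the component $X^{j-1}$ makes the same nonzero
jump at that time. If $j\geq3$, this requires $X^{j-2}_t=X^{j-1}_t$, so that
$X^{j-2}$ also makes this jump, and so on. By Lemma \ref{lemComp}, $E_j(i)$
is therefore the intersection of $E_{j-1}(\tau^{j-1}_{i-1})$ with the event
that the first $j-1$ components all jump by $S^j_i-S^j_{i-1}$ at time $t$.

Given $S^j$, the time $t$ is a stopping time of the Markov chain
$(X^1,\dots,X^{j-1})$. The second event thus has conditional probability
$2^{-(j-1)}$ given the first. The index $\tau^{j-1}_{i-1}\ge i-1$ is a
function of $(S^{j-1},S^j)$, and $S^j$ is independent of the first $j-1$
walks. The induction hypothesis therefore applies to the first event, and
\eqref{tog} follows.

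Let $A_k=E_{J-1}(\tau^{J-1}_k)$ be the event that all the components
coincide at time $t^{J-1}_k$. By \eqref{tog}, $\PP(A_k)=1/\gamma$ for
$k\ge J-2$. The indices $k$ for which $A_k$ occurs form a renewal process,
whose mean spacing must then be $\gamma$. The number of instants before $n$
when all the components coincide is thus almost surely equivalent to
$N^J_n/\gamma$.

By Theorem \ref{thScal}, $N^J_{\lfloor nt\rfloor}/n^\beta$ converges to
$\Theta_J(t)=\ell_{J-1}\circ\dots\circ\ell_1(t)$. The inverse of each
$\ell_j$ is a subordinator with Laplace exponent $\sqrt{2\lambda}$. By
composition, the inverse $\Sigma$ of $\Theta_J$ is a subordinator with
exponent $2^{1-\beta}\lambda^\beta$. Hence the sum of $k$ independent copies
of $T$, divided by $k^{1/\beta}$, converges in distribution to
$\Sigma(\gamma)$. This means that
$1-\E(e^{-\lambda T})\sim\gamma2^{1-\beta}\lambda^\beta$ as
$\lambda\downarrow0$. Karamata's Tauberian theorem concludes the proof.
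\end{proof}

\subsection{Random walks in the plane and walks of Cauchy type}

For every recurrent walk on $\Z^2$, the function $G$ is slowly varying,
because $G(2n)-G(n)$ is bounded and $G(n)\to+\infty$. By the local limit
theorem, the same holds for a recurrent walk on $\Z$ whose scaling limit is
a Cauchy process.

Let $\Pi$ be a Poisson process on $(0,+\infty)^2$ with intensity
$du\,dv/v^2$, and put
\[
\Lambda(t)=\min\{u:(u,v)\in\Pi\text{ for some }v>t\}.
\]
The variable $\Lambda(t)$ is exponential with mean $t$. Define
$\Gamma_1(m)=m$ and $\Gamma_{j+1}(m)=G_j(\lceil\Gamma_j(m)\rceil)$. These
functions increase to infinity by steps of at most $1$. For each $t>0$, one
can therefore choose integers $k_n(t)$ with $\Gamma_J(k_n(t))\sim nt$.

\begin{theorem}[Slowly varying case]\label{thSlow}
Suppose that $G_{J-1}$ is slowly varying. Then
$(N^J_{k_n(t)}/n,\ t>0)$ converges to $(\Lambda(t)/\kappa_{J-1})$ in the
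sense of finite marginals. If moreover $S^J$ has a scaling limit $(Z,b)$,
then in the same sense
\[
\bigl(X^J_{k_n(t)}/b(n),\ t>0\bigr)\Longrightarrow
\bigl(Z(\Lambda(t)/\kappa_{J-1})\bigr),
\]
with $Z$ independent of $\Lambda$.
\end{theorem}

\begin{proof}
Write $G=G_{J-1}$ and $L=L^{J-1}$, and let $(D_i)$ be the excursion lengths
of $S^{J-1}$. The first step is the argument of Darling \cite{Darling}; see
also Kasahara \cite{Kas}. By the Tauberian theorem,
$\PP(D_1>x)\sim1/G(x)$. As this tail is slowly varying,
$\E(D_1;D_1\le x)=o(x/G(x))$. Let $x=x_n(t)$ be integers with $G(x)\sim nt$.
For each $u$, Markov's inequality gives
\[
\PP\Bigl(\sum_{i\le nu}D_i\ind{D_i\le x}\ge x\Bigr)\to0,
\qquad\text{while}\qquad n\,\PP(D_1>x)\to1/t.
\]
Hence $L_x=\min\{i:D_i>x\}$ with probability tending to $1$. By Poisson
approximation, the finite marginals of $(L_{x_n(t)}/n)$ converge to those of
$\Lambda$. If $x'$ is another sequence with $G(x')\sim nt$, then
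\begin{equation}\label{indiff}
\E|L_x-L_{x'}|=|G(x)-G(x')|=o(n).
\end{equation}

Next, for each $j$, the family $(N^j_m/\Gamma_j(m))_{m\ge1}$ is tight in
$(0,+\infty)$. This follows by induction from \eqref{comp}, Proposition
\ref{propWeak}, Lemma \ref{lemTight} and the subadditivity of $G_j$. Put
$y=\Gamma_{J-1}(k_n(t))$. With probability close to $1$ for large $A$,
\[
\Phi_{J-1}(\lfloor y/A\rfloor)\le N^J_{k_n(t)}\le\Phi_{J-1}(\lceil Ay\rceil).
\]
By slow variation, $G$ is equivalent to $nt$ at both arguments. Proposition
\ref{propWeak} and \eqref{indiff} then show that
$(\kappa_{J-1}N^J_{k_n(t)}-L_{x_n(t)})/n$ tends to $0$ in probability. This
proves the first assertion. The second follows because $L$ is independent of
$S^J$, and $Z$ is almost surely continuous at any time independent of it.
\end{proof}

For the simple random walk on $\Z^2$, one has $G(n)\sim(\log n)/\pi$ and
$\kappa=1$. The limit of $(M_{\lfloor e^{nt}\rfloor}/\sqrt n)$ is thus
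$(W(\Lambda(t)/(2\pi)))$, where $W$ is a standard planar Brownian motion.
This explicit constant replaces the one given in \cite{LR} in terms of a
Dirichlet problem.

On $\Z$, a nondeterministic scaling limit of a recurrent walk is stable with
index at least $1$. For equal jump laws, Theorems \ref{thScal} and
\ref{thSlow} therefore cover every recurrent walk that has such a limit.

\section{The reflected random walk}\label{secMM1}

Both $(C_n)$ and $(Y_k)$ are now Markov chains on $\N$ started at $0$. They
jump from $x$ to $x+1$ with probability $p<1/2$, and to $(x-1)^+$ otherwise.
Put $\rho=p/(1-p)$ and $\lg x=\log x/\log(1/\rho)$. The invariant
distribution is $\pi(x)=(1-\rho)\rho^x$.

Proposition 5 of \cite{LR} shows that
$\sup_{s\le u\le t}M_{\lfloor u\rho^{-n}\rfloor}/n$ is asymptotically at
least $1/2$, and the discussion preceding it conjectures that the limit is
$1/2$. That heuristic gives every step of the mouse the duration of a step
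at its highest level. In fact most of the steps are made near $0$.

\begin{theorem}[Location of the mouse]\label{thRefl}
As $n\to+\infty$:
\begin{enumerate}
\item[(a)] $N_n\lg n/n$ converges to $1$ in probability.
\item[(b)] For $0\le s<t$, uniformly in $h\in\N$,
\[
\PP\Bigl(\sup_{s\le u\le t}M_{\lfloor u\rho^{-n}\rfloor}<h\Bigr)
=\exp\Bigl(-(t-s)\frac{(1-\rho)^2}{1+\rho}\,\frac{\rho^{h-n}}{n}\Bigr)+o(1).
\]
\item[(c)] $M_n/\lg n$ converges in distribution to the uniform law on
$[0,1]$.
\end{enumerate}
\end{theorem}

By (b), the supremum differs from $n-\lg n$ by a tight random variable. Once
divided by $n$, it converges to $1$, so the conjecture is false.

\begin{proof}[Proof of Theorem \ref{thRefl}]
(a) The gambler's ruin formula gives, for $h\ge1$,
\[
q_h:=\PP_0(H_h<H_0)=\frac1{r(h)}=\frac{p(\rho^{-1}-1)}{\rho^{-h}-1}
\sim\frac{1-\rho}{1+\rho}\,\rho^h,
\]
as well as $g(y,y+1)=\rho^{-y}/p$, $g(y+1,y)=0$ and $g(0,0)=1$.

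Cut $(Y_k)$ into i.i.d.\ excursions from $0$. Their mean length is
$1/(1-\rho)$. Let $U_y$ be the number of jumps from $y$ to $y+1$ in one
excursion, so that $\E(U_y)=p\rho^y$. After each such jump, another one
occurs in the same excursion with probability at most $\rho$. Hence
$\E(U_y^2)\le c\rho^y$. An excursion that stays in $[0,h]$ contributes to
$m_K$ the amount
\[
A^h=\ind{U_0=0}+\sum_{y<h}\rho^{-y}U_y/p .
\]
One has $\E(A^h)=h+1-p$ and, by Minkowski's inequality,
$\E((A^h)^2)\le c\rho^{-h}$.

Consider $k$ excursions, and take $h=\lceil\lg(k\log k)\rceil$. They all
stay in $[0,h]$, except with probability at most $kq_{h+1}=O(1/\log k)$. The
sum of their $A^h$ has a mean equivalent to $k\lg k$ and a variance
$O(k^2\log k)$. Their total contribution, divided by $k\lg k$, thus tends to
$1$ in probability. By monotonicity, $m_K/(K\lg K)\to1-\rho$ in probability.

On the other hand, $r_K/K$ is tight, since
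$\PP(\max_{k\le K}Y_k\ge h)\le Kq_h$. Theorem \ref{thGen} therefore applies.
As $L_n/n\to1-\rho$ almost surely, it yields $\tau_K/(K\lg K)\to1$ in
probability. Since $\{N_n>K\}=\{\tau_K<n\}$, this proves (a).

(b) On the time interval considered, the mouse occupies the sites $Y_k$ with
$N_{\lfloor s\rho^{-n}\rfloor}\le k\le N_{\lfloor t\rho^{-n}\rfloor}$. Put
$e_n=(1-\rho)\rho^{-n}/n$ and fix a small $\eps>0$. By (a), with probability
tending to $1$, this piece of path contains the excursions with ranks in
$[(s+\eps)e_n,(t-\eps)e_n]$, and is covered by those with ranks in
$[(s-\eps)e_n,(t+\eps)e_n]$. Up to an error $o(1)$ uniform in $h\geq1$, the
probability in (b) thus lies between the two numbers
$(1-q_h)^{(t-s\pm3\eps)e_n}$. The result follows from the asymptotics of
$q_h$ by letting $\eps\to0$.

(c) The mouse stays at $Y_k$ for a duration $\tau_k-\tau_{k-1}$. By
reversibility, the mean time it spends at $y$ during one excursion of
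$(Y_k)$ is
\[
\sum_x\frac{\pi(x)}{\pi(0)}p(x,y)\E_x(H_y)
=\frac{\pi(y)}{\pi(0)}\sum_xp(y,x)\E_x(H_y)
=\frac{1-\pi(y)+p(y,y)}{1-\rho}.
\]
This is the computation of Proposition 1 of \cite{LR}, with the loop at $0$
taken into account. During $k$ excursions, the mean time spent in a set $I$
is therefore at most $k(|I|+1)/(1-\rho)$.

By (a), with probability tending to $1$, the time interval $[1,n]$ is
covered by the first $\lceil(1+\eps)(1-\rho)n/\lg n\rceil$ excursions, and
these stay below $(1+\eps)\lg n$. For $0<x<1$, put
$F_n(x)=n^{-1}\sum_{i=1}^n\PP(M_i\le x\lg n)$. The previous bound gives
\[
\limsup_n F_n(x)\le(1+\eps)x,\qquad
\limsup_n\,(1-F_n(x))\le(1+\eps)(1+\eps-x).
\]
Hence $F_n(x)\to x$.

To remove the time average, a monotone coupling like that of \cite{LR} is
used. Two mice driven by the same cat, and making the same jump when they
are together, stay ordered: when they are apart, at most one of them moves,
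and by at most $1$. Let $\widetilde M_n$ be the location of a mouse started
at $0$ when the cat is stationary. Comparison with a mouse started at $0$
one step later shows that $\widetilde M_n$ is stochastically nondecreasing
in $n$.

The laws of $M_n$ and $\widetilde M_n$ merge in total variation. Indeed, the
two cats can be coupled in a finite time, and the two mice then coincide at
the latest when the upper one reaches $0$. The limit of $F_n$ thus also
holds for $\widetilde M$. For any integer $A\ge1$, monotonicity gives
\[
\frac1{An}\sum_{i=1}^{An}\PP(\widetilde M_i\le x\lg n)-\frac1A
\le\PP(\widetilde M_n\le x\lg n)
\le\frac1n\sum_{i=1}^{n}\PP(\widetilde M_i\le x\lg n).
\]
Both averages tend to $x$, because $\lg(An)\sim\lg n$. Letting
$A\to+\infty$ proves (c).
\end{proof}

\end{document}
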